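# Prescribing the sizes of MAD families above $\mathfrak d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah showed that consistently $\mathfrak d<\mathfrak a$. In his model all MAD families have the same size. We show, without large cardinals, that the whole set of sizes can be prescribed above $\mathfrak d$. The set must be closed under singular limits and must obey one restriction at cardinals of countable cofinality. Its first and last elements may be singular, and $\mathfrak d$ may be any regular cardinal from $\aleph_2$ up to its first element.

## Content

§0 Introduction

§1 A template with averages

> [We define a variant of Shelah's template whose width may be any cardinal of uncountable cofinality.]

§2 The forcing

> [We iterate along the template, over a product of generic almost disjoint families. These families lose their maximality, but keep a covering property.]

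§3 Omitting the cardinals outside $C$

> [An isomorphism of names argument.]

§4 Realizing the cardinals in $C$

> [We build a MAD family from the covering property, with no further forcing.]

## §0 Introduction

Let $\operatorname{spec}(\mathfrak a)$ be the set of cardinalities of infinite MAD families on $\omega$. Its first element is $\mathfrak a\ge\mathfrak b$ and its last element is $2^{\aleph_0}$. By Hechler [He] it is closed under singular limits. Shelah [Sh] forced $\mathfrak b=\mathfrak d=\mu$ together with $\operatorname{spec}(\mathfrak a)=\{\lambda\}$, where $\lambda>\mu$. We replace $\{\lambda\}$ by an almost arbitrary set.

**0.1 Theorem.** Assume

- (a) GCH;
- (b) $\mu=\operatorname{cf}(\mu)\ge\aleph_2$;
- (c) $C$ is a set of cardinals $\ge\mu$ with a last element $\lambda$, and $C$ contains every singular $\nu$ with $\nu=\sup(C\cap\nu)$;
- (d) if $\nu\in C$ and $\operatorname{cf}(\nu)=\aleph_0$, then $\nu=\sup(C\cap\nu)$ and $\nu^+\in C$;
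- (e) if $\lambda$ is singular, then global square holds.

Then some c.c.c. forcing notion forces
$$\operatorname{add}(\mathcal N)=\mathfrak b=\mathfrak d=\operatorname{cof}(\mathcal N)=\mu\qquad\text{and}\qquad\operatorname{spec}(\mathfrak a)=C .$$

Clauses (a) and (e) hold in $L$. So, for instance, $\mathfrak d=\aleph_2$ is consistent with each of the spectra
$$\{\aleph_3,\aleph_{17}\},\qquad\{\aleph_5,\aleph_{\omega_1}\},\qquad\{\aleph_{\omega_1},\aleph_{\omega_1+5}\}.$$
Clause (c) is necessary. The bound in (b) is needed for $\mathfrak d<\mathfrak a$, since $\mathfrak d=\aleph_1$ implies $\mathfrak a=\aleph_1$ (Pelayo-Gómez [PG]).

Two lines of earlier work meet here. On the inequality $\mathfrak d<\mathfrak a$:

- Shelah [Sh] treats $C=\{\lambda\}$, with side conditions when $\lambda$ is singular.
- Brendle obtained $\operatorname{cof}(\mathcal N)<\mathfrak a$ in [Br1] and $\mathfrak a=\aleph_\omega$ in [Br2].
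- Fischer and Mejía [FM] separated further invariants below $\mathfrak a=2^{\aleph_0}$.

On prescribing the spectrum:

- Blass [Bl], continuing [He], treats sets containing $\aleph_1$.
- Shelah and Spinas [ShSp] allow a larger regular minimum, with a restriction on the maximum. They leave open which minima and maxima are possible.

Theorem 0.1 allows any minimum $\ge\aleph_2$ and any maximum, provided they have uncountable cofinality. It also puts the whole spectrum above $\operatorname{cof}(\mathcal N)$ whenever $\mu<\min C$.

$$*\qquad*\qquad*$$

To explain the idea, recall that a dominating real destroys every MAD family added before it. This suggests spreading each desired family along the iteration, as is done for one family in [Br2]. We proceed differently.

For each $\nu\in C$ of uncountable cofinality we add a generic almost disjoint family $Z$ of size $\nu$ at the very beginning, where it does not disturb the symmetry needed for Shelah's argument. We let its maximality be destroyed. What survives is that the complement of $Z$ in ${}^\omega2$ is a union of $\nu$ compact sets. From this covering we construct a different MAD family of size $\nu$, in $\omega_1$ stages.

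The template and the averaging argument are adapted from [Sh, §3], as is the use of varying widths for singular $\lambda$. The use of localization forcing along a template is from [Br1]. Claim 2.5 is an argument of Judah and Shelah [JS]. The main new points are Claim 2.6 and Lemma 4.1. What is left open is stated in 4.3.

From now on we assume (a)–(e). Note that $\operatorname{cf}(\lambda)>\aleph_0$ by (d).

## §1 A template with averages

**1.1 Claim.** There is a function $w$ on $\lambda$, whose values are regular cardinals in $[\mu,\lambda]$, such that:

- $(\alpha)$ If $\kappa$ is a value of $w$ and $\gamma<\lambda$, then $w(b)>\gamma$ for unboundedly many $b<\kappa$.
- $(\beta)$ For each cardinal $\nu\in[\mu,\lambda)$ there is a double successor cardinal $\rho_\nu\le\nu$ with the following property. Given $o^\alpha\in{}^\omega\lambda$ for $\alpha<\rho_\nu$, there are distinct $\alpha_\varepsilon$ $(\varepsilon\le\omega_1)$ such that each sequence $\langle o^{\alpha_\varepsilon}(m):\varepsilon\le\omega_1\rangle$ is constant or strictly increasing, and in the second case $w\big(\sup_{\varepsilon<\omega_1}o^{\alpha_\varepsilon}(m)\big)>\nu$.

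*Proof.* First note:

$\boxtimes$ If $\tau$ is a successor cardinal, then from $\langle o^\alpha:\alpha<\tau^+\rangle$ we can extract a subsequence of length $\tau+1$ on which each coordinate is constant or strictly increasing.

To see this, take $N\prec\mathcal H(\chi)$ of size $\tau$, closed under sequences of length $<\tau$, and containing $\lambda$ and the given sequence. Put $\alpha_\tau=N\cap\tau^+$ and $u=\{m:o^{\alpha_\tau}(m)\in N\}$. For $m\notin u$ let $\gamma_m$ be the first ordinal of $N$ above $o^{\alpha_\tau}(m)$.

Choose increasing $\alpha_\varepsilon\in N$ for $\varepsilon<\tau$ so that $o^{\alpha_\varepsilon}\restriction u=o^{\alpha_\tau}\restriction u$ and
$$o^{\alpha_{\varepsilon'}}(m)<o^{\alpha_\varepsilon}(m)<\gamma_m\qquad(\varepsilon'<\varepsilon,\ m\notin u).$$
At each step $\alpha_\tau$ satisfies these demands, so by elementarity some member of $N$ does. The choice of $\gamma_m$ gives $o^{\alpha_\varepsilon}(m)<o^{\alpha_\tau}(m)$ for $m\notin u$. This proves $\boxtimes$.

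If $\lambda$ is regular, let $w$ be constantly $\lambda$, let $\rho_\nu=\aleph_2$, and use $\boxtimes$ with $\tau=\aleph_1$.

Suppose $\lambda$ is singular. Put $\theta=\operatorname{cf}(\lambda)$ and $\tau=\theta^+$. Let $\langle\lambda_i:i<\theta\rangle$ be an increasing sequence of regular cardinals with limit $\lambda$, where $\lambda_0>\mu+\theta^{++}$.

Global square gives a club $Q_\delta\subseteq\delta$ of order type $<\delta$ for each singular limit ordinal $\delta$, such that every limit point $\gamma$ of $Q_\delta$ is singular and $Q_\gamma=Q_\delta\cap\gamma$. Define $t:\lambda\to\tau$ by $t(\gamma)=\gamma$ for $\gamma<\tau$, by $t(\gamma)=t(\operatorname{otp}Q_\gamma)$ for singular limit $\gamma>\tau$, and by $t(\gamma)=0$ otherwise. By induction on $\delta$, using coherence, each $\delta<\lambda$ of cofinality $\tau$ has a club on which $t$ is increasing, continuous and cofinal in $\tau$.

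Split $\{\varepsilon<\tau:\operatorname{cf}(\varepsilon)=\aleph_1\}$ into stationary sets $T_i$ $(i<\theta)$. Define:

- $w(\delta)=\lambda_i$ if $\delta$ is a limit ordinal with $t(\delta)\in T_i$;
- $w(\theta\gamma+i+1)=\lambda_i$ for $i<\theta$;
- $w=\lambda_0$ elsewhere.

The second clause gives $(\alpha)$. For $\nu<\lambda_0$, clause $(\beta)$ holds with $\rho_\nu=\aleph_2$ as before.

For $\nu\ge\lambda_0$ let $\rho_\nu=\theta^{++}$ and apply $\boxtimes$ to $\tau$. For each increasing coordinate $m$, put $\delta_m(\varepsilon)=\sup_{\varepsilon'<\varepsilon}o^{\alpha_{\varepsilon'}}(m)$. For club many $\varepsilon<\tau$ we have $t(\delta_m(\varepsilon))=\varepsilon$ for all these $m$. Pick such an $\varepsilon$ in $T_i$, where $\lambda_i>\nu$. Now use an $\omega_1$-sequence cofinal in $\varepsilon$, followed by $\varepsilon$ itself. $\square_{1.1}$

**1.2 Definition.** 1) An *address* is a sequence
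$$x=(\alpha_0,\eta_0,\alpha_1,\dots,\eta_{k-1},\alpha_k),\qquad \mu>\alpha_0>\dots>\alpha_k .$$
The $\alpha_i$ are its *levels*. Each $\eta_i$ is a *word*, that is, a nonempty finite sequence of ordinals. Levels and entries of words are called *letters*. We require each entry of a word to be smaller than $w(a)$, where $a$ is the letter immediately preceding it in $x$. Let $L$ be the set of addresses, so $|L|\le\lambda$.

2) To compare addresses, append $-1$ to each word, and append a last word $(-1)$ to each address. Look at the first place where the two addresses differ.

- At a level, or at an odd position of a word, the smaller letter gives the smaller address.
- At an even position of a word (counting from $0$), the larger letter gives the smaller address.

This orders $L$ linearly, and each address lies above its proper extensions.

3) The *basic sets* are:

- the singletons;
- the sets $N(x)$ of proper extensions of an address $x$;
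- the sets $L(\sigma,\gamma)$ of addresses that begin with $\sigma$ and continue with a level $<\gamma$.

In the last clause $\sigma$ is empty or is an address followed by a word, and $\gamma<\mu$ is a limit ordinal not exceeding the last level of $\sigma$.

Let $\mathcal I$ consist of the finite unions of basic sets. Let $I_x$ be the ideal generated by the members of $\mathcal I$ contained in $L_{<x}$.

4) A *fan* is an infinite set of proper extensions of one address, its *stem*, in which the words following the stem are pairwise distinct.

**1.3 Claim.** 1) $\mathcal I$ is closed under finite unions and intersections, and is well founded under inclusion. Also $L_{<(\alpha)}\in\mathcal I$ for every $\alpha<\mu$.

2) For $S\subseteq L_{<x}$, we have $S\notin I_x$ iff $S\cup\{x\}$ contains a fan to which $x$ belongs.

*Proof.* 1) Any two basic sets are nested or disjoint. A nonempty basic set covered by finitely many basic sets is contained in one of them. Indeed, a proper basic subset of $N(x)$ uses only one word after $x$, and a proper basic subset of $L(\sigma,\gamma)$ uses a bounded set of levels after $\sigma$.

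Give $L(\sigma,\gamma)$ rank $(\gamma,0)$. Give $N(x)$ rank $(\alpha,1)$, where $\alpha$ is the last level of $x$. Order these ranks lexicographically, and put singletons at the bottom. Proper inclusion between nonempty basic sets lowers the rank. So proper inclusion in $\mathcal I$ lowers the finite multiset of ranks of the maximal basic subsets, and $\mathcal I$ is well founded.

Allowing a successor $\gamma$ in $L(\sigma,\gamma)$ still gives a member of $\mathcal I$. Hence $L_{<(\alpha)}=L(\emptyset,\alpha)\cup N((\alpha))\in\mathcal I$.

2) The addresses below $x$ that extend $x$, or first differ from $x$ at a level, form a member of $\mathcal I$. Any other $y<x$ first differs from $x$ in a word $\eta$ following some address $s$ with $x\in N(s)$. For fixed $s$ and $\eta$, these $y$ form a member of $\mathcal I$ below $x$. On the other hand, a basic set below $x$ cannot contain $N(s)$, so it meets $N(s)$ in at most one such piece.

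There are finitely many possible $s$. So $S\in I_x$ iff for each of them $S$ uses only finitely many words $\eta$. $\square_{1.3}$

**1.4 Definition.** 1) An order preserving bijection $\varphi$ between subsets of $L$ is a *partial isomorphism* if
$$S\in I_x\iff\varphi[S]\in I_{\varphi(x)}$$
whenever $x\in\operatorname{Dom}\varphi$ and $S\subseteq\operatorname{Dom}\varphi$ lies below $x$.

2) Two $\omega$-sequences of addresses are *similar* if corresponding addresses have the same number of words, of the same lengths, and any two letters of the first sequence compare as the corresponding letters of the second do.

There are $\aleph_1$ similarity types. By 1.3(2), similar sequences correspond by a partial isomorphism. All partial isomorphisms below are verified through 1.3(2), so they remain partial isomorphisms in generic extensions.

**1.5 Claim.** Assume

- (a) $\mu\le\nu<\lambda$, and $Y\subseteq L$ has size $\le\nu$;
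- (b) $\langle y^\alpha_n:n<\omega\rangle$, for $\alpha<\rho_\nu$, are pairwise similar one-to-one sequences from $Y$.

Then there are distinct $\alpha_\varepsilon$ $(\varepsilon<\omega_1)$ and addresses $y^*_n$ such that, for every countable $D\subseteq Y$ and all large enough $\varepsilon$, the map
$$\operatorname{id}_D\cup\{(y_n^{\alpha_\varepsilon},y^*_n):n<\omega\}$$
is a partial isomorphism.

*Proof.* Apply 1.1$(\beta)$ to the letters. Along $\langle\alpha_\varepsilon:\varepsilon\le\omega_1\rangle$ each letter is either constant or *moving*, that is, strictly increasing. The *limit* $\delta$ of a moving letter is its supremum over $\varepsilon<\omega_1$, and $w(\delta)>\nu$.

For each such limit $\delta$, use 1.1$(\alpha)$ to choose $b_\delta<w(\delta)$ so that:

- $b_\delta$ exceeds all letters of $Y$, and all limits, that are below $w(\delta)$;
- $w(b_\delta)$ exceeds all letters of all the $y^{\alpha_0}_n$.

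In particular, $b_\delta$ is neither a letter of $Y$ nor a limit of a moving letter.

If $y_n^{\alpha_0}$ has no moving letter, let $y^*_n=y_n^{\alpha_0}$. Otherwise let $a$ be its first moving letter, with limit $\delta$, and obtain $y^*_n$ from $y_n^{\alpha_0}$ as follows:

- if $a$ is an entry of a word, replace it by the three entries $\delta,b_\delta,a$;
- if $a$ is a level, replace it by $\delta,(b_\delta),a$.

The result is an address. Indeed, $a<\delta$, and $\delta$ is at most the value of this letter at $\alpha_{\omega_1}$, so $\delta$ is allowed in that place.

Given $D$, take $\varepsilon$ so large that each moving letter, evaluated at $\alpha_\varepsilon$, exceeds all letters of $D$ below its limit. Call the letters of $D$, the constant letters, and $-1$ *fixed*. A fixed letter is below a moving letter if it is below its limit, and is above the moving letter otherwise. For constant letters this follows from similarity. So the displayed map $\varphi$ is well defined.

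*The order is preserved.* Consider the first place where $x$ and $y$ differ. There are four cases.

1. All letters up to and including this place are fixed. Then $\varphi$ does not change them.

2. The common initial segment contains a moving letter. Then both addresses receive the same insertion, which preserves the kind and parity of later places. Use similarity.

3. The common segment is fixed, $y$ has a moving letter $a$ here, with limit $\delta$, and $x$ has a fixed letter $e$. If $e\ne\delta$, then $e$ compares with $\delta$ as it does with $a$. If $e=\delta$, then $a<e$, and the images first differ at the next place. There $\varphi(y)$ has $b_\delta$ and $\varphi(x)$ has a smaller letter. The direction of comparison is reversed at that place, so the outcome is the same.

4. The common segment is fixed and both letters move, say $a<a'$. Their limits satisfy $\delta\le\delta'$. If $\delta<\delta'$ we are done. Otherwise the insertions coincide, and the original letters decide, at a place with the same direction.

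*The ideals are preserved.* By 1.3(2) it suffices to consider fans having a largest element.

Let $F\subseteq\operatorname{Dom}\varphi$ be a fan. If its stem contains a moving letter, all members receive the same insertion inside the stem, and $\varphi[F]$ is a fan. Otherwise the stem is unchanged, and the words following it remain distinct. For this, note that a changed word contains some $b_\delta$ and an unchanged word does not, and that two changed words can be distinguished by deleting the insertions.

Conversely, suppose $\varphi[F]$ is a fan. If its stem contains some $b_\delta$, deleting the common insertion shows that $F$ is a fan. Otherwise the stem is an unchanged initial segment of each member, with at most one exception. The exception is a member in which the last level of the stem is an inserted $\delta$, followed by $(b_\delta)$. It is the least member of the fan. After discarding it, the preimages form a fan with the same largest element. $\square_{1.5}$

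## §2 The forcing

We use the following facts about iterating localization forcing $\mathbb{LOC}$ along a template. See [Sh, 2.6, 2.7, 2.9], [Br1] and [FM, §3]. They apply by 1.3(1). Recall that $\mathbb{LOC}$ adds a slalom $S$, with $|S(n)|\le n$, such that each ground model $f\in{}^\omega\omega$ satisfies $f(n)\in S(n)$ for almost all $n$.

**2.1 Fact.** In $V$ and in each c.c.c. extension, the iteration of $\mathbb{LOC}$ along $(L,\mathcal I)$ gives forcing notions $\mathbb T(B)$, for $B\subseteq L$, with the following properties.

1) Each $\mathbb T(B)$ is c.c.c., and $B\subseteq B'$ implies $\mathbb T(B)\lessdot\mathbb T(B')$. Each condition and each name of a real is supported by a countable $B$.

2) If $L_{<x}\in\mathcal I$, then $\mathbb T(L_{\le x})=\mathbb T(L_{<x})*\mathbb{LOC}$.

3) Partial isomorphisms between countable sets induce isomorphisms of the completions. These respect composition and restriction.

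4) If $W'$ is a c.c.c. extension of $W$, then $\mathbb T(B)^W$ is a suborder of $\mathbb T(B)^{W'}$, and its maximal antichains from $W$ remain maximal antichains.

**2.2 Definition.** 1) Let $\mathbb H(E)$ be Hechler's forcing [He] for adding almost disjoint sets $A_u$ $(u\in E)$. A condition is a function $p:F\times n\to2$ with $F\subseteq E$ finite. An extension may not put a new integer into both $A_u$ and $A_v$, for distinct $u,v\in F$.

2) Given an equivalence relation on a set $I$, and $X\subseteq I$, let $\mathbb R_X$ be the finite support product of the $\mathbb H(X\cap E)$ over all classes $E$. Put
$$\mathbb P(X,B)=\mathbb R_X*\mathbb T(B).$$

3) Our $I$ has one class $E_\nu$ of size $\nu$ for each $\nu\in C$ of uncountable cofinality. It also has $\lambda$ countably infinite classes. Put $\mathbb P=\mathbb P(I,L)$.

We use the standard properties of Hechler's forcing. The $\mathbb R_X$ are c.c.c. and $\lessdot$-increasing in $X$. If $u\notin X$, then $A_u$ has infinite intersection with every set in $V^{\mathbb R_X}$ that is not almost covered by finitely many $A_v$ with $v\in X$ equivalent to $u$.

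**2.3 Claim.** For any equivalence relation on $I$:

1) The $\mathbb P(X,B)$ are c.c.c. and $\lessdot$-increasing in both arguments.

2) Densely many conditions, and all names of reals up to equivalence, come from some $\mathbb P(X,B)$ with $X,B$ countable. Each such $\mathbb P(X,B)$ has at most $\aleph_1$ inequivalent names of reals.

3) An isomorphism between the completions of $\mathbb R_X$ and $\mathbb R_{X'}$ lifts to $\mathbb P(X,B)$ and $\mathbb P(X',B)$. It may be combined with a partial isomorphism defined on a countable $B$. These liftings respect composition and restriction.

*Proof.* Parts 1) and 3) follow from 2.1.

For 2), work in $V^{\mathbb R_I}$ and use the recursion defining $\mathbb T$. A condition with countable support is coded by a real. The antichains in its names consist, inductively, of conditions from some $V^{\mathbb R_X}$ with $X$ countable. Enlarge $X$ to capture the code. These antichains are then maximal in the smaller model too, by 2.1(4). Finally use the c.c.c. to choose supports in $V$, and use CH to count names. $\square_{2.3}$

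**2.4 Claim.** $\mathbb P$ forces $\operatorname{add}(\mathcal N)=\operatorname{cof}(\mathcal N)=\mu$ and $2^{\aleph_0}=\lambda$.

*Proof.* The addresses $(\alpha)$, $\alpha<\mu$, are cofinal in $L$. By 1.3(1) and 2.1(2), the slalom $S_\alpha$ added at $(\alpha)$ captures all reals of $V^{\mathbb P(I,L_{<(\alpha)})}$. Any fewer than $\mu$ reals lie in one such model. Now apply Bartoszyński's characterization of these invariants by slaloms [BJ, §2.3].

There are $\lambda$ distinct sets $A_u$, and at most $\lambda^{\aleph_0}=\lambda$ names of reals. $\square_{2.4}$

**2.5 Claim.** If the class of $u$ is disjoint from $X$, then $A_u$ splits every infinite subset of $\omega$ in $V^{\mathbb P(X,L)}$.

*Proof.* The forcing $\mathbb H(\{u\})$ is Cohen forcing, which has an automorphism exchanging $A_u$ with its complement. So if the claim fails, some $p\in\mathbb P(X\cup\{u\},L)$ forces $\dot Y\subseteq^*A_u$, where $\dot Y$ is a $\mathbb P(X,L)$-name of an infinite set.

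Adjoin to $X$ a new uncountable class $E$. Replacing $u$ by $v\in E$ gives conditions $p_v\in\mathbb P(X\cup E,L)$ forcing $\dot Y\subseteq^*A_v$. The $A_v$ are almost disjoint, so the $p_v$ form an uncountable antichain. This contradicts 2.3(1). $\square_{2.5}$

Fix elements $e_i$ and $u_{i,n}$ $(i<\omega_1,\ n<\omega)$ from pairwise distinct countable classes. Let $X_i$ be $I$ with the classes of all $u_{j,n}$, $j\ge i$, removed. Identify $\mathcal P(\omega)$ with ${}^\omega2$.

**2.6 Claim.** Let $\nu\in C$ have uncountable cofinality, and let $Z=\{A_k:k\in E_\nu\}$. In $V^{\mathbb P}$, the complement of $Z$ is the union of a family of $\nu$ Borel sets whose sequence of codes belongs to $V^{\mathbb R_{X_0}}$.

*Proof.* For each countably infinite $a\subseteq E_\nu$ in $V$, choose $k_a\in E_\nu\setminus a$. The quotient $\mathbb H(a\cup\{k_a\})/\mathbb H(a)$ is countable and atomless, so it is Cohen forcing. Hence for each $i<\omega_1$ there is an isomorphism from the completion of $\mathbb R_{a\cup\{k_a\}}$ onto that of $\mathbb R_{a\cup\{e_i\}}$ which fixes $\mathbb R_a$. Let $P_{a,i}$ be the image of the name $A_{k_a}$.

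The set $P_{a,i}$ is infinite and almost disjoint from each $A_j$, $j\in a$. It lies in $V^{\mathbb R_{a\cup\{e_i\}}}$. Therefore every $A_k$ with $k\in E_\nu\setminus a$ meets it infinitely. So all the following Borel sets are disjoint from $Z$:
$$\{y:y\ne A_k,\ |y\cap A_k|=\aleph_0\}\qquad(k\in E_\nu),$$
$$\{y:|y\cap P_{a,i}|<\aleph_0\}\setminus\{A_j:j\in a\}\qquad(a,i\text{ as above}).$$
There are $\nu$ of them, because $\nu^{\aleph_0}=\nu$ in $V$.

A set $y\notin Z$ that meets some $A_k$ infinitely lies in a set of the first kind. So suppose $p$ forces that $\dot y$ is almost disjoint from all $A_k$, $k\in E_\nu$. Take countable $X,B$ supporting $p$ and $\dot y$, with $a=X\cap E_\nu$ infinite. Choose $i$ such that the class of $e_i$ misses $X$.

In $\mathbb P(X\cup\{k_a\},B)$, the condition $p$ forces that $\dot y\cap A_{k_a}$ is finite. Extend our isomorphism by the identity on the other classes, and lift it by 2.3(3). It fixes $p$ and $\dot y$. Thus $p$ forces that $\dot y\cap P_{a,i}$ is finite, so $\dot y$ lies in a set of the second kind. $\square_{2.6}$

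## §3 Omitting the cardinals outside $C$

**3.1 Claim.** If $\mu\le\nu<\lambda$ and $\nu\notin C$, then $V^{\mathbb P}$ has no MAD family of size $\nu$.

*Proof.* First choose a regular $\rho$ such that
$$\rho_\nu\le\rho\le\nu,\qquad C\cap[\rho,\nu]=\emptyset,\qquad(\forall\alpha<\rho)\ |\alpha|^{\aleph_0}<\rho .$$
If $\nu$ is regular and is not the successor of a cardinal of countable cofinality, take $\rho=\nu$. Otherwise, either $\nu$ is singular and we put $\sigma=\nu$, or $\nu=\sigma^+$ with $\operatorname{cf}(\sigma)=\aleph_0$. In both cases $\sigma\notin C$, using (d) in the second. So $C\cap\sigma$ is bounded in $\sigma$ by (c). Since $\rho_\nu$ is a double successor, $\rho_\nu<\sigma$. Any large enough double successor below $\sigma$ will serve as $\rho$.

Suppose $p$ forces that $\langle\dot a_\alpha:\alpha<\nu\rangle$ lists a MAD family without repetition. Choose countably infinite sets
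$$X^\alpha=\{v^\alpha_n:n<\omega\}\subseteq I,\qquad B^\alpha=\{y^\alpha_n:n<\omega\}\subseteq L$$
supporting $p$ and $\dot a_\alpha$. Fix a representative of every class, and require $X^\alpha$ to contain the representative of each class it meets. Choose the enumerations one-to-one, and so that a fixed support of $p$ occupies the same positions for all $\alpha$.

By the $\Delta$-system lemma and 2.3(2), there is a set of $\rho$ indices on which:

- (i) The $X^\alpha$ form a $\Delta$-system. Each member of the root has a constant position, and the equivalence relation induced on the positions is constant.
- (ii) Outside the root, $X^\alpha$ misses every class of size $<\rho$ that meets the root.
- (iii) The sequences $\langle y^\alpha_n:n<\omega\rangle$ are similar.
- (iv) The resulting isomorphism from $\mathbb P(X^\alpha,B^\alpha)$ to $\mathbb P(X^\beta,B^\beta)$ sends $\dot a_\alpha$ to $\dot a_\beta$.

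For (ii), the classes concerned have a union of size $<\rho$, so we discard fewer than $\rho$ indices.

Apply 1.5 to $\rho_\nu$ of these indices, with $Y=\bigcup_{\alpha<\nu}B^\alpha$. We obtain $\alpha_\varepsilon$ $(\varepsilon<\omega_1)$ and $y^*_n$. Next choose distinct $v^*_n\in I$, with the same equivalence pattern as the $v_n^{\alpha_0}$, as follows.

- Keep the members of the root.
- Suppose $v_n^{\alpha_0}$ is outside the root but its class meets the root. By (ii) that class has size $\ge\rho$, so its size belongs to $C$ and exceeds $\nu$. Take $v^*_n$ in this class, outside $\bigcup_{\alpha<\nu}X^\alpha$.
- Send the remaining classes met by $X^{\alpha_0}$ to distinct countable classes disjoint from $\bigcup_{\alpha<\nu}X^\alpha$. This is possible since $\lambda>\nu$.

Let $\dot a^*$ be the image of $\dot a_{\alpha_\varepsilon}$ under $v_n^{\alpha_\varepsilon}\mapsto v_n^*$, $y_n^{\alpha_\varepsilon}\mapsto y^*_n$. By (iv) it does not depend on $\varepsilon$. The map fixes $p$, so $p$ forces $\dot a^*$ to be infinite.

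Fix $\alpha<\nu$. A class meeting two different $X^{\alpha_\varepsilon}$ has its representative in the root. Hence for all large $\varepsilon$:

- $X^\alpha\cap X^{\alpha_\varepsilon}$ is contained in the root;
- every class meeting both $X^\alpha$ and $X^{\alpha_\varepsilon}$ meets the root.

So for large $\varepsilon$ the map $v_n^{\alpha_\varepsilon}\mapsto v_n^*$, extended by the identity on $X^\alpha$, is one-to-one and preserves the equivalence relation. By 1.5, the map $y_n^{\alpha_\varepsilon}\mapsto y_n^*$, extended by the identity on $B^\alpha$, is a partial isomorphism.

Take such an $\varepsilon$ with $\alpha_\varepsilon\ne\alpha$. The induced isomorphism of complete subforcings fixes $p$ and $\dot a_\alpha$, and sends $\dot a_{\alpha_\varepsilon}$ to $\dot a^*$. Thus $p$ forces that $\dot a_\alpha\cap\dot a^*$ is finite. As $\alpha$ was arbitrary, this contradicts maximality. $\square_{3.1}$

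## §4 Realizing the cardinals in $C$

The next lemma is a theorem of ZFC. By a tree we mean a nonempty subtree $K\subseteq{}^{\omega>}2$ without terminal nodes, and $[K]$ is its set of branches.

**4.1 Lemma.** Assume $\nu$ is an uncountable cardinal and:

- (a) $\langle W_i:i<\omega_1\rangle$ is an increasing sequence of inner models of ZFC with the true cardinals, and every real belongs to some $W_i$.
- (b) $c_i:\omega\to{}^{\omega>}2$ and $\langle c_j:j<i\rangle\in W_i$. Every fibre of $c_i$ meets every infinite subset of $\omega$ in $W_i$.
- (c) $\mathcal D\in W_0$ is a family of at most $\nu$ functions, cofinal in ${}^\omega\omega$ under everywhere domination.
- (d) $Z\in W_0$ is a subset of ${}^\omega2$ of size $\nu$, and $\mathcal K\in W_0$ is a family of $\nu$ trees with $\bigcup_{K\in\mathcal K}[K]={}^\omega2$. Each $[K]$ is either disjoint from $Z$ or is a singleton.
- (e) $\mathcal S\in W_0$ is a cofinal family of $\nu$ countable subsets of $\mathcal K$. Moreover $\langle g_s:s\in\mathcal S\rangle\in W_0$, where $g_s:s\to\omega$, and for every $z\in Z$ the set $\{K\in s:z\restriction g_s(K)\in K\}$ is finite.

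Then there is a MAD family of size $\nu$.

*Proof.* In $W_0$ fix a map $z\mapsto(s_z,h_z)$ from $Z$ onto $\mathcal S\times\mathcal D$ taking each value $\nu$ times. Also fix in $W_0$ an enumeration $\langle j^i_n:n<\omega\rangle$ of each nonzero $i<\omega_1$, allowing repetitions. Let $d(\sigma,K)$ be the largest $m\le|\sigma|$ with $\sigma\restriction m\in K$.

We define sets $A_{i,z}$ $(z\in Z)$ by induction on $i<\omega_1$. For $j<i$, write $A_{j,K}=A_{j,z}$ if $[K]=\{z\}$ with $z\in Z$, and $A_{j,K}=\emptyset$ otherwise. For $s\in\mathcal S$ and $h\in{}^\omega\omega$ put
$$M_j(s,h)=\bigcup_{K\in s}\Big(\big\{x:\ g_s(K)\le d(c_j(x),K),\ \ x<h\big(d(c_j(x),K)\big)\big\}\setminus A_{j,K}\Big).$$
Let $R_0(s,h)=\omega$, and for $i>0$ let
$$R_i(s,h)=\bigcap_{n<\omega}\Big([0,h(n))\ \cup\ \{x:|c_{j^i_n}(x)|\le h(n)\}\ \cup\ M_{j^i_n}(s,h)\Big).$$
Finally let
$$A_{i,z}=\big\{x\in R_i(s_z,h_z):\ c_i(x)\subseteq z,\ \ x<h_z(|c_i(x)|)\big\}.$$

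The sets $M_j(s,h)$ and $R_i(s,h)$ increase with $h$. The construction below stage $i$ takes place in $W_i$, so $R_i(s,h)\in W_i$ for $h\in\mathcal D$.

$\boxtimes_1$ *The sets $A_{i,z}$ are pairwise almost disjoint.*

For every $m$, the set $A_{j,z}$ has only finitely many points with $|c_j(x)|\le m$. This shows that $A_{j,z}\cap A_{j,z'}$ is finite for $z\ne z'$.

For different stages, it now suffices to show that $A_{j,z}\cap M_j(s,h)$ is finite. If $x\in A_{j,z}$ lies in the part of $M_j(s,h)$ indexed by $K$, then $z\restriction g_s(K)\in K$. By (e), only finitely many $K$ can contribute. If $z\in[K]$, that part misses $A_{j,z}$ by definition. If $z\notin[K]$, then $d(c_j(x),K)$ is bounded for $x\in A_{j,z}$, and so the contributing $x$ are bounded.

$\boxtimes_2$ *Every infinite $Y\subseteq\omega$ meets some $A_{i,z}$ infinitely.*

Suppose not, and choose $i>0$ with $Y\in W_i$. By compactness and diagonalization there is an infinite $Y'\subseteq Y$ such that, for each $j<i$, one of the following holds:

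- $|c_j(x)|$ is bounded on $Y'$;
- for some $y_j\in{}^\omega2$, the length of the common initial segment of $c_j(x)$ and $y_j$ tends to infinity on $Y'$.

For $j$ of the second kind choose $K_j\in\mathcal K$ with $y_j\in[K_j]$. Choose $s\in\mathcal S$ containing all these $K_j$.

For such $j$, the number $d(c_j(x),K_j)$ tends to infinity on $Y'$. So there is $f_j$ with $x<f_j\big(d(c_j(x),K_j)\big)$ for all $x\in Y'$. Also $Y'\cap A_{j,K_j}$ is finite by assumption. Hence $Y'\subseteq^*M_j(s,h)$ whenever $f_j\le^*h$.

Take $h$ eventually above all the $f_j$, and with $h(n)$ bounding $|c_{j^i_n}|$ on $Y'$ whenever $j^i_n$ is of the first kind. Then $Y'$ is almost contained in each term of the intersection defining $R_i(s,h)$. Increase $h$ to some $h_1\in\mathcal D$ so that $[0,h_1(n))$ absorbs the finitely many exceptions to the $n$-th term. Then $Y'\subseteq R_i(s,h_1)$.

Thus $Y''=Y\cap R_i(s,h_1)$ is infinite and belongs to $W_i$. By (b) it meets every fibre of $c_i$. Choose $h_2\in\mathcal D$ above $h_1$ such that for every $m$ and every $\sigma\in{}^m2$ there is $x\in Y''$ with $c_i(x)=\sigma$ and $x<h_2(m)$.

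Take $z$ with $(s_z,h_z)=(s,h_2)$. For each $m$, the set $A_{i,z}\cap Y$ contains a point $x$ with $c_i(x)=z\restriction m$. So this intersection is infinite, a contradiction. This proves $\boxtimes_2$.

The last argument, applied with $i=0$ and $Y''=\omega$, shows that $\nu$ of the sets $A_{0,z}$ are infinite. So the infinite sets among the $A_{i,z}$ form a MAD family of size exactly $\nu$. $\square_{4.1}$

**4.2 Conclusion.** $\mathbb P$ is as required in Theorem 0.1.

*Proof.* By 2.4 we have $\mathfrak b=\mathfrak d=\mu$ and $\operatorname{spec}(\mathfrak a)\subseteq[\mu,\lambda]$. By 3.1, $\operatorname{spec}(\mathfrak a)\subseteq C$.

Let $G$ be generic for $\mathbb P$, and let $\nu\in C$ have uncountable cofinality. We check the hypotheses of 4.1 in $V[G]$.

(a) Put $W_i=V[G\cap\mathbb P(X_i,L)]$, and use 2.3(2).

(b) List ${}^{\omega>}2$ as $\langle\sigma_n:n<\omega\rangle$. Let $c_i(x)=\sigma_n$ for the least $n$ with $x\in A_{u_{i,n}}$, and let $c_i(x)=\sigma_0$ if there is no such $n$. Let $Y\in W_i$ be infinite. Applying 2.5 successively, each set $Y\setminus\bigcup_{m<n}A_{u_{i,m}}$ is infinite and is split by $A_{u_{i,n}}$. So $Y$ meets every fibre of $c_i$.

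(c) Let $\mathcal D$ consist of the finite modifications of the functions $n\mapsto\max(S_\alpha(n)\cup\{0\})$, for $\alpha<\mu$.

(d) Take $Z$ from 2.6. In $V[G\cap\mathbb R_{X_0}]$, represent each of the Borel sets of 2.6 as a continuous image of ${}^\omega\omega$. By absoluteness these representations remain valid in $V[G]$. Let $\mathcal K$ consist of the trees of the images of the compact sets $\{f:f\le h\}$, for $h\in\mathcal D$, together with the trees of the singletons from $Z$.

(e) The family $\mathcal K$ is indexed by a set of size $\nu$ from $V$. Let $\mathcal S$ come from the countably infinite subsets of this index set that lie in $V$. There are $\nu$ of them, and they are cofinal by the c.c.c.

For $s\in\mathcal S$, choose $\alpha<\mu$ such that an enumeration of $s$ lies in
$$W=V[G\cap\mathbb P(X_0,L_{<(\alpha)})].$$
Also $Z\subseteq W$. For $z\in Z$, the function sending $K\in s$ to the least $m$ with $z\restriction m\notin K$, or to $0$ if there is none, belongs to $W$. Hence $S_\alpha$ provides a single $g_s\in W_0$ that dominates each of these functions at all but finitely many $K$. At most one $K\in s$ has $z\in[K]$. So $g_s$ is as required, and these choices can all be made in $W_0$.

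Thus $\nu\in\operatorname{spec}(\mathfrak a)$.

Finally, let $\nu\in C$ have countable cofinality. By 0.1(d) it is the limit of cardinals $\nu_n\in C\cap\nu$ of uncountable cofinality. Take a MAD family of size $\nu_0$ and choose countably many of its members. Replace the $n$-th of them by a MAD family of size $\nu_n$ on that set. The result is MAD and has size $\nu$. $\square_{4.2}$

**4.3 Discussion.** 1) Apart from clause (d), Theorem 0.1 characterizes the spectra compatible with $\mathfrak b=\mathfrak d=\mu\ge\aleph_2$. We have not removed that clause.

Its first half is not necessary, since isolated members of countable cofinality occur in [Br2]. Our argument misses them because both 2.6 and 4.1 use a cofinal family of countable sets. Its second half is related to Raghavan's question whether $\aleph_\omega$ can belong to the spectrum while $\aleph_{\omega+1}$ does not. Schembecker [Sc] obtains this from a failure of the singular cardinals hypothesis, and the question is open without large cardinals.

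2) We have treated only the case $\mathfrak b=\mathfrak d$. Can the spectrum be prescribed in the same way above $\mathfrak d$ when $\mathfrak b<\mathfrak d$?
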